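\documentclass[11pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sh}{\mathrm{Sh}}
\DeclareMathOperator{\Spec}{Spec}

\title[Jacquet--Langlands relations for arbitrary quaternion algebras]{Mod $p$ Geometric Jacquet--Langlands Relations for Arbitrary Quaternion Algebras}
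\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $B$ be any quaternion algebra over a totally real field $F$, and let $p$ be any prime. Thus $p$ may ramify in $F$, and $B$ may ramify above $p$. At every parahoric level, we prove that each Goren--Oort or Kottwitz--Rapoport stratum of the Pappas--Rapoport model is a product of $\bP^1$-bundles over another quaternionic Shimura variety. We also find the twist that makes this an isomorphism over a finite field. This removes both hypotheses from a theorem of Micolet. The result follows from a theorem on chains of $\fp$-isogenies of any length, whose strata are indexed by trees. That theorem also shows that every reduced irreducible component of the special fiber, or of a closed Newton stratum, is an iterated $\bP^1$-bundle over a component of a quaternionic Shimura variety.
\end{abstract}

\maketitle
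\tableofcontents

\section{Introduction}

\subsection{Modular curves and Shimura curves}
Modulo $p$, a modular curve with $\Gamma_0(p)$-level breaks into two copies of the curve of level prime to $p$ \cite{DR}. They cross along a Shimura set for the definite quaternion algebra of discriminant $p$ \cite{Ser}. If instead $B/\bQ$ is indefinite and ramified at $p$, the special fiber of its Shimura curve is a union of projective lines. By the theorem of Cerednik and Drinfeld \cite{Dri}, the lines and their crossing points form Shimura sets, of maximal and of Iwahori level, for the algebra obtained by exchanging the invariants of $B$ at $p$ and $\infty$. We show that these two descriptions are instances of one theorem, valid over every totally real field $F$.

\subsection{Quaternionic Shimura varieties at unramified primes}
Suppose first that $p$ is unramified in $F$. After work of Helm \cite{Hel} on unitary groups, Tian and Xiao \cite{TX1} identified the Goren--Oort strata with iterated $\bP^1$-bundles over other quaternionic Shimura varieties. In \cite{TX2} they constructed further cycles of this kind, indexed by periodic semi-meanders. Liu and Tian \cite{LT} described the supersingular locus in these terms when $B$ is totally indefinite and split at $p$. At Iwahori level, Diamond, Kassaei and Sasaki \cite{DKS} treated the top-dimensional strata of Hilbert modular varieties. The bad reduction for totally indefinite $B$ ramified at an inert prime was studied earlier by Zink \cite{Zin}.

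\subsection{Pappas--Rapoport models}
When $p$ ramifies in $F$ one uses the splitting models of \cite{PR}, and the partial Hasse invariants of \cite{RX}. The closest result to ours is that of Micolet \cite[Theorems 1.6 and 1.7]{Mic}. He describes the strata of these models, at maximal and at Iwahori level, as products of $\bP^1$-bundles over $\overline{\bF}_p$, under two hypotheses:
\begin{enumerate}
\item[(a)] $B$ is split at every prime above $p$;
\item[(b)] there is no prime above $p$ at which the stratum is the smallest possible one.
\end{enumerate}
A treatment of the strata excluded by (b) is sketched in \cite[\S6.5.3]{Mic}.

For more general groups there are the exotic Hecke correspondences of Xiao and Zhu \cite{XZ}. Van den Hove \cite{vdH} constructs them for splitting models of PEL type, when $p$ is odd and the two groups are isomorphic at $p$. Van Hoften and Sempliner \cite{vHS} allow the group at $p$ to change, in cases where it splits over an unramified extension. These correspondences relate perfections, so they do not determine a stratum as a scheme.

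\subsection{Overview of the paper}
\subsubsection{Parahoric level}\label{intro par}
Let $B/F$ be any quaternion algebra and $\Sigma$ its ramification set. We view the archimedean part $\Sigma_\infty$ inside the set $\Theta=\bigsqcup_{\fp\mid p}\Theta_\fp$ of embeddings $F\to\overline{\bQ}_p$. Put $n_\fp=|\Theta_\fp\setminus\Sigma|$, and let $f_\fp$ be the residue degree of $\fp$. Fix a finite extension $K/\bQ_p$ containing all images of $F$, with ring of integers $\cO$ and residue field $\bF$. We assume that every $2f_\fp$ divides $r=[\bF:\bF_p]$.

A parahoric subgroup of $B_\fp^\times$ is conjugate to $\GL_2(\cO_{F,\fp})$ or is an Iwahori subgroup. If $\fp\in\Sigma$, the Iwahori subgroup is the maximal compact one. For each parahoric level and each sufficiently small level $U^p$ away from $p$, we construct a flat Pappas--Rapoport model $Y/\cO$ with special fiber $\overline Y$. It involves an ordering $\beta_1,\dots,\beta_d$ of each $\Theta_\fp$.

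Let $I\cup J=\Theta\setminus\Sigma$. At a prime of Iwahori level there are an isogeny $\phi$ and a complementary isogeny $\psi$. There we ask that $\phi^*$ vanish on the Hodge lines indexed by $I\cap\Theta_\fp$, and $\psi^*$ on those indexed by $J\cap\Theta_\fp$. At the other primes we assume $I\supset\Theta_\fp\setminus\Sigma$, and ask that the partial Hasse invariants indexed by $J\cap\Theta_\fp$ vanish. Let $\overline Y_{I,J}$ be the reduced closed subscheme so defined.

Put $P=(I\cup J)\setminus(I\cap J)$. For each $\fp$, write $\beta_1,\dots,\beta_d$ around a circle, insert one extra symbol between $\beta_d$ and $\beta_1$ if $\fp\in\Sigma$, and erase the elements of $\Sigma_\infty$. For $\beta\in P$, let $\beta^+$ be the next element of $P$ on its circle, possibly $\beta$ itself after a full turn. Let $q(\beta)$ be the number of symbols passed on the way. We define $R\subset P$ by
\[
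\beta\in R\iff
\begin{cases}
q(\beta)\text{ is odd}&\text{if $\beta,\beta^+$ are both in $I$ or both in $J$},\\
q(\beta)\text{ is even}&\text{otherwise}.
\end{cases}
\]
Let $B'$ agree with $B$ at the finite places away from $p$, and have
\[\Sigma'_\infty=\Sigma_\infty\sqcup(I\cap J)\sqcup R.\]
At $\fp\mid p$ its invariant and level are as follows.
\begin{itemize}
\item If $P$ meets $\Theta_\fp$, then $B'_\fp$ is split and the level is $\GL_2(\cO_{F,\fp})$.
\item If $P$ does not meet $\Theta_\fp$ and $n_\fp>0$, the level is Iwahori, and $B'_\fp\simeq B_\fp$ exactly when $n_\fp$ is even.
\item If $n_\fp=0$, nothing changes at $\fp$.
\end{itemize}
Write $Y'$ and $n'_\fp$ for the resulting model and integers. Each $\beta\in\Theta$ gives a rank two automorphic bundle $\cH_\beta$ on $\overline Y'$. Let $S_\fp$ be the Hecke operator of a central uniformizer at $\fp$, and $\Fr\in\mathrm{Gal}(\overline\bF/\bF)$ the arithmetic Frobenius.

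\begin{thm}\label{A}
For all $F$, $p$ and $B$, every parahoric level, and every pair $I,J$ as above, there is an isomorphism over $\overline\bF$
\[
\Psi:\overline Y_{I,J}\xrightarrow{\ \sim\ }\prod_{\beta\in R}\bP_{\overline Y'}(\cH_\beta),
\]
the product being fibered over $\overline Y'$. It is equivariant for the Hecke action away from $p$ as $U^p$ varies, and on $\overline\bF$-points it satisfies
\begin{equation}\label{frob}
\Psi\circ\Fr=\Bigl(\prod_{\fp\mid p}S_\fp^{(n'_\fp-n_\fp)r/2f_\fp}\Bigr)\circ\Fr\circ\Psi .
\end{equation}
\end{thm}

Under (a) and (b), the sets $R$ and $\Sigma'$ are those of \cite[\S6.1]{Mic}. For a new example, let $F$ be cubic with one prime $\fp$ above $p$, ramified or not, and let $B$ be totally indefinite and ramified at $\fp$. Writing $i$ for $\beta_i$, we find the following strata. In each case $B'$ is split at $\fp$.
\[
\begin{array}{|c|c|c|c|c|}
\hline
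I&J&\Sigma'_\infty&R&\text{level at }\fp\\ \hline
1,2,3&\emptyset&3&3&\text{maximal}\\
1,3&2&1,2,3&1,2,3&\text{maximal}\\
1,2,3&1&1&\emptyset&\text{maximal}\\
1,2&1,3&1,2,3&2,3&\text{maximal}\\
1,2,3&1,2&1,2,3&3&\text{maximal}\\
1,2,3&1,2,3&1,2,3&\emptyset&\text{Iwahori}\\ \hline
\end{array}
\]

\subsubsection{Chains of isogenies}
Theorem \ref{A} concerns chains of at most one isogeny at each prime. We allow chains of any length $m_\fp$. The algebra, the lengths and the duality type of the chains make up a \emph{datum} $\cD$, with a model $Y_\cD$. Its generic fiber is a finite union of Shimura varieties for $B$. The levels that occur include $U_0(\fp^m)$ for split $B_\fp$, and they are cofinal among levels containing $\cO_{F,\fp}^\times$.

At each $\fp$, a geometric point in characteristic $p$ defines a periodic map from the strip $\bZ\times\{0,\dots,m_\fp\}$ to a Bruhat--Tits tree. A \emph{folding} is a map of the same kind onto an abstract tree (Definition \ref{folding}). Given a folding $\Gamma_\fp$ for each $\fp$, let $\overline Y_\Gamma\subset\overline Y_\cD$ be the locus where the first map factors through the second. The trees determine a new datum $\cD'$ and an integer $N$ (\S\ref{spine}).

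\begin{thm}\label{B}
For every datum $\cD$ and every family of foldings $\Gamma=(\Gamma_\fp)$, the locus $\overline Y_\Gamma$ is closed. With its reduced structure, it is isomorphic over $\overline\bF$ to an $N$-fold iterated $\bP^1$-bundle over the smooth scheme $\overline Y_{\cD'}$. The bundle is defined over $\bF$, and the isomorphism is Hecke equivariant away from $p$ and satisfies \eqref{frob}.
\end{thm}

\begin{cor}\label{C}
For every datum $\cD$, each geometric irreducible component of $\overline Y_\cD$, or of one of its closed Newton strata, is a geometric connected component of some $\overline Y_\Gamma$. In particular, with its reduced structure it is smooth, and is an iterated $\bP^1$-bundle over a component of a quaternionic Shimura variety.
\end{cor}

We point out two limits of these results. For $m_\fp\geq2$ the model $Y_\cD$ need not be flat (Remark \ref{nonflat}), and we do not describe the flat closure of its generic fiber. Also, as in \cite{Mic}, the models are built from an auxiliary CM field, and we do not compare different choices. Our field is inert above $p$ and his is split; see Remark \ref{split}.

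\subsubsection{The method, and a guide for the reader}
The constructions of \cite{DKS,Mic} use Raynaud group schemes. We work with lattices in a Dieudonn\'e crystal instead. The difficulty over an imperfect base is that a lattice must be stable under the connection. Lemma \ref{key} shows that this is automatic where it is needed, provided that each lattice is chosen next to one that occurs earlier in the strip. Lemma \ref{parent} shows that every folding can be built in this order.

Several ideas come from earlier work. Trees of Dieudonn\'e lattices are used in \cite{Dri,KR1}. Hermitian planes at an inert prime replace division algebras in \cite{KR2,TX1}. Our foldings for $m_\fp=0$ generalize the semi-meanders of \cite{TX2}. Testing a morphism on points and tangent vectors follows \cite{TX1}, and the passage to quaternionic varieties follows \cite{DKS,Mic}.

Section 2 constructs the models, Section 3 contains the combinatorics, and Section 4 the Dieudonn\'e theory. The theorems are proved in Section 5. It may help to read the description of the parahoric foldings in \S\ref{par} directly after Section 3.

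\section{Integral models}

\subsection{Notation and Shimura data}
Fix embeddings of $\overline\bQ$ into $\bC$ and $\overline\bQ_p$, and keep $K,\cO,\bF,r$ as above. We drop the subscript $\fp$ when working at one prime. Let $e$ and $f$ be its ramification and residue degrees, and $d=ef$. Let $\varpi\in\cO_F$ be a totally positive uniformizer at $\fp$ which is a unit at the other primes above $p$. An integer $i$ is always written as
\[i=ae+k,\qquad 1\le k\le e.\]
Fix $\theta:\cO_F/\fp\to\bF$, and enumerate $\Theta_\fp=\{\beta_i\}_{i\in\bZ/d}$ so that $\beta_i$ induces $\sigma^a\theta$. Here $\sigma$ is the $p$-power Frobenius.

\begin{defn}
A \emph{datum} $\cD$ consists of a quaternion algebra $B/F$ and, for each $\fp\mid p$, a width $m\geq0$ and a sign $\varepsilon$. We require that $\fp\in\Sigma$ if and only if $\varepsilon=-$ and $m$ is odd. For $0\le j\le m$ we put
\[
(j^*,c_j)=(j,j)\ \text{ if }\varepsilon=+,\qquad (j^*,c_j)=(m-j,0)\ \text{ if }\varepsilon=-.
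\]
The two signs are identified if $m=0$. The datum is \emph{parahoric} if all widths are at most one.
\end{defn}

Fix a CM quadratic extension $E/F$ which is inert at all primes above $p$ and at all finite primes of $\Sigma$. Every algebra we meet agrees with $B$ at the finite places away from $p$, so $E$ embeds in all of them. Fix $\tau_0:\cO_E/\fp\to\bF$ extending $\theta$, and put $\tau_a=\sigma^a\tau_0$. Let $\tilde\beta_i:E\to K$ extend $\beta_i$ and induce $\tau_a$. Then $\tau_{a+f}$ and $\tilde\beta_{i+d}$ are the conjugates of $\tau_a$ and $\tilde\beta_i$. For $1\le i\le d$, put $s_i=0$ if $\beta_i\in\Sigma$ and $s_i=1$ otherwise. Extend this to all $i$ by $s_{i+d}=2-s_i$.

Let $V=B$, as a left $E$-vector space, with the alternating form $\mathrm{Tr}_{F/\bQ}\mathrm{Trd}(\delta x\bar y)$, where $\delta\in E^\times$ has trace zero. Its group of $E$-linear similitudes with multiplier in $F$ is the $\bQ$-group $H=(B^\times\times E^\times)/F^\times$, where $(b,z)$ acts by $x\mapsto zx\bar b$. The map $\kappa(b,z)=z/\bar z$ onto the norm one torus $E^1$ has kernel $G=B^\times$. We give $G$ the usual homomorphism $h_B$, trivial at $\Sigma_\infty$, and $H$ the homomorphism $h_Bh_E$. Here $h_E$ is trivial outside $\Sigma_\infty$. At $\beta\in\Sigma_\infty$ it is the complex structure on $E\otimes_{F,\beta}\bR$ given by the lift of $\beta$ with $s_i=2$.

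Let $\cW_\fp$ be the set of chains $\Lambda_0\subset\dots\subset\Lambda_m$ of $\cO_{E,\fp}$-lattices in $V_\fp$, with steps of length one, such that $\Lambda_j^\vee$ is homothetic to $\Lambda_{j^*}$. Duality is an involution of the tree of $V_\fp$. If $B_\fp$ is split, it is Galois conjugation and fixes the tree of $B_\fp^\times$. Otherwise it fixes no vertex and reverses one edge, given by the ideals of the maximal order. So the condition on $\Sigma$ in the definition says exactly that $\cW_\fp\neq\emptyset$.

The group $B_\fp^\times$ has finitely many orbits on $\cW_\fp$. For $m\le1$ there is one orbit, with stabilizer $\GL_2(\cO_{F,\fp})$ if $m=0$ and Iwahori if $m=1$. Chains that visit large balls in the tree give the cofinal system of levels mentioned in the introduction. Put $\cW=\prod_\fp\cW_\fp$, and let $\Sh_\cD/K$ be the canonical model of
\[
G(\bQ)\backslash(\bC-\bR)^{\Theta\setminus\Sigma}\times\cW\times G(\bA_f^p)/U^p.
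\]

We call $U^p$ \emph{sufficiently small} if it lies in a principal congruence subgroup of some level $N_0\geq3$ prime to $p$, and all elements of $\cO_F^\times\cap U^p$ are $1$ modulo every $\fp\mid p$. Such groups are cofinal, by Chevalley's theorem on units. Choose an open compact $U_E^p\subset(\bA_{E,f}^p)^\times$ whose elements are $1$ modulo $N_0$ and whose intersection with $\bA^p_{F,f}$ lies in $U^p$. Then $U_H^p=U^pU_E^p$ satisfies
\begin{equation}\label{small}
U_H^p\cap G(\bA_f^p)=U^p,\qquad E^1\cap\kappa(U_H^p)=\{1\}.
\end{equation}
Indeed, an element of the last intersection is also a unit at the inert primes above $p$. It is therefore a root of unity congruent to $1$ modulo $N_0$.

\subsection{The unitary setting}
\begin{defn}\label{moduli}
For a locally Noetherian $\cO$-scheme $S$, let $\widetilde X_\cD(S)$ classify the following objects, up to prime-to-$p$ quasi-isogenies preserving all the structure.
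\begin{enumerate}
\item An abelian scheme $A/S$ of dimension $2[F:\bQ]$, with an action of $\cO_{E,(p)}$ and a quasi-polarization $\lambda$ whose Rosati involution is complex conjugation on $E$.
\item A $U_H^p$-orbit, defined over $S$, of $E$-linear similitudes from $V\otimes\bA_f^p$ to the rational prime-to-$p$ Tate module of $A$, with multiplier in $\bA^p_{F,f}(1)$.
\item For each $\fp$, a chain of $\cO_E$-linear isogenies $\phi_j:A_{j-1}\to A_j$ for $1\le j\le m$, with $A_0=A$, whose kernels are killed by $\fp$ and have order $p^{2f}$. We require that $\varpi^{c_j}\lambda$ induce an isomorphism $A_{j^*}[\fp^\infty]\to A_j^\vee[\fp^\infty]$ for $0\le j\le m$. Put $\psi_j=\varpi\phi_j^{-1}$.
\item For each $\fp$, each $j$ and $0\le a<f$, an $\cO_E$-stable filtration
\[0=\omega_{j,a}(0)\subset\dots\subset\omega_{j,a}(e)=\omega_{A_j/S,\tau_a}.\]
Its $k$-th graded piece $\omega_{j,\beta_i}$ is locally free of rank $s_i$, and $\cO_E$ acts on it through $\tilde\beta_i$. The maps $\phi_j^*$ and $\psi_j^*$ respect these filtrations.
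\end{enumerate}
\end{defn}

Conditions (3) and (4) add subgroups and flags to a PEL moduli problem. Hence $\widetilde X_\cD$ is a disjoint union of quasi-projective schemes, indexed by the fractional ideal of the multiplier in (2). As in \cite[\S2.2]{DKS}, the group
\[\Delta=\cO_{F,(p),+}^\times/(\cO_F^\times\cap U^p)^2\]
acts freely by scaling $\lambda$. We recall the reason. Let $\alpha$ be an automorphism of a geometric point which scales $\lambda$ by $\mu$. The ratio of its two eigenvalues over $E$ is a unit of absolute value one at every place, and is $1$ modulo $N_0$. As $E[\alpha]$ is semisimple, $\alpha\in E$. Then \eqref{small} gives $\alpha\in\cO_F^\times\cap U^p$ and $\mu=\alpha^2$. The group $\Delta$ permutes the indexing ideals with finitely many orbits and finite stabilizers. So $X_\cD=\widetilde X_\cD/\Delta$ is quasi-projective. These schemes carry a Hecke action of $H(\bA_f^p)$.

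A hermitian plane over $E$ is determined up to similarity by its quaternion algebra. For a complex point, conditions (2), (3) and (4) show that the algebra of $H_1(A,\bQ)$ agrees with $B$ away from $p$, at $p$, and at infinity. The usual uniformization \cite[\S8]{Kot} therefore identifies $X_{\cD,K}$ with the canonical model of
\begin{equation}\label{unif}
H(\bQ)\backslash(\bC-\bR)^{\Theta\setminus\Sigma}\times\cW\times H(\bA_f^p)/U_H^p.
\end{equation}

\subsection{Local structure}
The following computation is the usual one for splitting models; compare \cite{PR,RX,Mic}.

\begin{prop}\label{local}
Suppose that $m_\fp\le1$ whenever $n_\fp>0$. Then $X_\cD$ is flat over $\cO$ and normal, with reduced special fiber. It is smooth if $m_\fp n_\fp=0$ for all $\fp$. The equations of \S\ref{intro par} at the primes of width one cut out a smooth subscheme of the special fiber.
\end{prop}

\begin{proof}
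Let $\beta$ run over the embeddings outside $\Sigma$ at primes of width one. On the torsor over $\widetilde X_\cD$ of generators $w_0,w_1$ of $\omega_{0,\beta},\omega_{1,\beta}$, write $\phi_1^*w_1=x_\beta w_0$ and $\psi_1^*w_0=y_\beta w_1$. All assertions follow if the map from this torsor to
\[\Spec\cO[x_\beta,y_\beta]_\beta/(x_\beta y_\beta-\beta(\varpi))_\beta\]
is smooth along the special fiber.

Let $Q\to Q_0$ be a square-zero extension of Artinian local $\cO$-algebras with residue field $\overline\bF$. Take a $Q_0$-point of the torsor, and lifts of $x_\beta,y_\beta$ satisfying the equations. Let $D_{j,a}$ be the $\tau_a$-part of the crystal of $A_j$, evaluated on $Q$. It is free of rank two over $Q[\varpi]/\prod_{l=1}^e(\varpi-\beta_{ae+l}(\varpi))$. By Grothendieck--Messing theory \cite[Ch.~V]{Mes}, it suffices to lift the filtrations for $0\le a<f$, compatibly with the $\phi_j^*$ and $\psi_j^*$. For then we take the Hodge filtration of $D_{j^*,a+f}$ to be the orthogonal complement of that of $D_{j,a}$, and transposition permutes the maps $\phi_j^*,\psi_j^*$.

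We lift one step at a time. If $s_i=0$ there is nothing to choose. Otherwise put $\varrho=\beta_i(\varpi)$. The module $(\varpi-\varrho)D_{j,a}$ is a direct summand of corank two, and contains the lifted $\omega_{j,a}(k-1)$. Hence
\[\cH_j=(\varpi-\varrho)^{-1}\omega_{j,a}(k-1)/\omega_{j,a}(k-1)\]
is a free rank two summand of $D_{j,a}/\omega_{j,a}(k-1)$, and we must lift a line in it. This is possible if $m=0$.

If $m=1$, the maps $\phi_1^*$ and $\psi_1^*$ between $\cH_1$ and $\cH_0$ have both composites equal to $\varrho$. Each has rank one over $\overline\bF$, by the index computation in \S\ref{point}. So in suitable bases $\phi_1^*=\mathrm{diag}(1,\varrho)$ and $\psi_1^*=\mathrm{diag}(\varrho,1)$. As $x_\beta y_\beta=\varrho$, the solutions of the two equations for $w_0,w_1$ are exactly
\[w_1=(x_\beta\alpha,\alpha'),\qquad w_0=(\alpha,y_\beta\alpha').\]
It remains only to lift $\alpha$ and $\alpha'$ to $Q$.
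\end{proof}

\begin{lem}\label{proper}
Let $Q$ be a discrete valuation ring over $\cO$. A point of $\widetilde X_\cD$ over its fraction field extends to $Q$ if $A$ has good reduction. If $X_\cD$ is flat, and $\Sigma$ contains an archimedean place or a prime not dividing $p$, then $X_\cD$ is proper.
\end{lem}

\begin{proof}
If $A$ has good reduction, so do the $A_j$. Homomorphisms and level structures extend, and the filtrations extend by saturation.

For properness, flatness lets us assume that $Q$ is complete of characteristic zero. After a finite extension, $A$ is semistable. Suppose that its toric part $T$ is nonzero. As $E$ acts on $X_*(T)_\bQ$, this space is an $E$-line and the reduction is totally toric. Then $\mathrm{Lie}\,A=X_*(T)\otimes\mathrm{Frac}(Q)$, so $\Sigma_\infty=\emptyset$. For each prime $l\neq p$, the Tate module of $T$ gives a free isotropic $E\otimes\bQ_l$-line in $V\otimes\bQ_l$, so $B$ splits above $l$. This contradicts the hypothesis.
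\end{proof}

\subsection{The quaternionic setting}\label{quat}
Applying $\kappa$ to the last coordinate of \eqref{unif} gives a map to the finite group
\[\cC=E^1\backslash(\bA_{E,f}^p)^1/\kappa(U_H^p).\]
This is a Shimura set for the norm one torus, whose level at $p$ is the whole compact group of its $\bQ_p$-points. So $\mathrm{Gal}(\overline K/K)$ acts trivially on $\cC$. If $\cD$ is parahoric, normality extends the map to a locally constant function $\kappa:X_\cD\to\cC$. In general we pull $\kappa$ back from a parahoric datum: we keep only $A_0$ where $\varepsilon=+$, and the middle one or two members of the chain where $\varepsilon=-$.

Put $X^1_\cD=\kappa^{-1}(1)$. By \eqref{small} and Hilbert's Theorem 90, the inclusion $G\subset H$ identifies $\Sh_\cD$ with $X^1_\cD$ over $\overline K$. To compare Galois actions, use the morphism of Shimura data $G\times E^\times\to H$, with the conventions of \cite[\S12]{Mil}. On the Shimura set of $(E^\times,h_E)$ of level $\cO_{E,p}^\times U_E^p$, inertia acts trivially. Frobenius acts by the inverse of the reflex norm of a uniformizer of $K$. Each $\beta\in\Sigma\cap\Theta_\fp$ contributes $r/2f_\fp$ to the valuation of this norm at $\fp$. Let $S_\fp$ act on $\cW_\fp$ by multiplication by $\varpi_\fp$; this is also the prime-to-$p$ Hecke operator of $\varpi_\fp^{-1}$. We define $Y_\cD$ to be the unramified twist of $X^1_\cD$ with
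\begin{equation}\label{twist}
\Fr_Y=\Bigl(\prod_\fp S_\fp^{(d_\fp-n_\fp)r/2f_\fp}\Bigr)\circ\Fr_X .
\end{equation}
Its generic fiber is then $\Sh_\cD$. Shrinking $U_E^p$ does not change $Y_\cD$. In the parahoric case the transition map is finite \'etale of degree one, and the general case follows by base change. Bars will denote special fibers.

\section{Foldings}
In this section we fix $\cD$ and $\fp$. Each graph comes with an automorphism $\gamma$. Maps of graphs commute with $\gamma$ and send adjacent vertices to adjacent vertices.

\subsection{Definitions}
\begin{defn}\label{folding}
A \emph{configuration} of type $\cD$ in a graph is a map $v$ from $\bZ\times\{0,\dots,m\}$ to its vertices such that:
\begin{enumerate}
\item $v(i,j)$ is adjacent to $v(i,j-1)$;
\item $v(i,j)$ is adjacent to $v(i-1,j)$ if $\beta_i\notin\Sigma$, and equal to it if $\beta_i\in\Sigma$;
\item $v(i+d,j^*)=\gamma v(i,j)$.
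\end{enumerate}
A vertex is \emph{periodic} if a nonzero power of $\gamma$ fixes it. A \emph{folding} is a surjective configuration $\pi$ in a tree $\Gamma$ whose periodic vertices, if there are any, form a segment.
\end{defn}

A segment may be a single vertex. Since $\Gamma$ is a tree and $\pi$ is surjective, every edge of $\Gamma$ comes from an edge of the strip. So a configuration $v$ which is constant on the fibers of $\pi$ equals $u\circ\pi$ for a unique map of graphs $u$.

\subsection{The datum attached to a folding}\label{spine}
If $\Gamma$ has no periodic vertex, $\gamma$ translates an axis by some length $\ell>0$. Otherwise put $\ell=0$. The \emph{spine} of $\Gamma$ is the axis in the first case and the periodic segment in the second. The vertices off the spine form finitely many free $\gamma$-orbits. Call their number $N_\fp$, and put $N=\sum_\fp N_\fp$.

For a vertex $w$, let $t(w)$ be the infimum of the $i$ such that $w=\pi(i,j)$ for some $j$. This is $-\infty$ if $w$ is periodic. Otherwise it is an integer, because $\pi^{-1}(w)$ is finite. Note that $t(\gamma w)=t(w)+d$.

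\begin{lem}\label{parent}
Let $w$ be a vertex which is not periodic, and let $w^-$ be its neighbor in the direction of $\gamma^{-2}w$. Then $t(w^-)<t(w)$ and $\beta_{t(w)}\notin\Sigma$. If $w$ is off the spine, then $w^-$ is its neighbor in the direction of the spine.
\end{lem}

\begin{proof}
Choose $j$ with $\pi(t(w),j)=w$. For $t(w)-2d\le i\le t(w)$, the walk $\pi(i,j)$ starts at $\gamma^{-2}w$ and meets $w$ only at its last step. In a tree, that step must come from $w^-$. This proves the first two assertions. The last holds because the geodesic from $w$ to $\gamma^{-2}w$ meets the axis, or the fixed set, of $\gamma^2$.
\end{proof}

We now define $\cD'$ at $\fp$, together with a configuration $\pi'$ of type $\cD'$ whose image is the spine.
\begin{itemize}
\item Suppose that the spine is a segment $w_0,\dots,w_{m'}$. Take width $m'$, with sign $+$ if $\gamma$ fixes the segment and $-$ if it reverses it. Put all of $\Theta_\fp$ in $\Sigma'$, and put $\fp$ in $\Sigma'$ exactly when the sign is $-$ and $m'$ is odd. Set $\pi'(i,j)=w_j$.
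\item Suppose that the spine is an axis $(w_q)_{q\in\bZ}$ with $\gamma w_q=w_{q+\ell}$. By Lemma \ref{parent}, the $t(w_q)$ increase strictly. Take width $0$ and $\fp\notin\Sigma'$, and let $\Theta_\fp\setminus\Sigma'$ consist of the $\ell$ embeddings $\beta_{t(w_q)}$. Set $\pi'(i,0)=w_q$ for $t(w_q)\le i<t(w_{q+1})$.
\end{itemize}
In both cases $n'_\fp=\ell$, and $\pi$ and $\pi'$ define the same function $t$ on the spine.

The parity of the distance from $w$ to $\gamma w$ does not depend on $w$. Computed with $\pi$, it is that of $n_\fp+|\Sigma\cap\{\fp\}|$. Computed with $\pi'$, it is that of $n'_\fp+|\Sigma'\cap\{\fp\}|$. So $\Sigma$ and $\Sigma'$ differ at an even number of elements of $\Theta_\fp\cup\{\fp\}$. Given a folding at every $\fp$, we leave the finite places away from $p$ unchanged. We obtain an even set $\Sigma'$, hence an algebra $B'$ and a datum $\cD'$. By Proposition \ref{local}, $X_{\cD'}$ is smooth.

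\subsection{Existence of foldings}
The next lemma is needed only for Corollary \ref{C}.

\begin{lem}\label{cover}
Every configuration $v$ in a tree $\cT$ factors through a folding on which $\gamma$ has the same translation length as on $\cT$.
\end{lem}

\begin{proof}
If the translation length is positive, take the image of $v$. If $n_\fp=0$, take the segment $\{0,\dots,m\}$. Otherwise contract the steps with $\beta_i\in\Sigma$, and regard the strip as a square grid in $\bR\times[0,m]$.

A closed walk of length four in a tree identifies two opposite corners. So we can choose, $\gamma$-equivariantly, a diagonal in each square whose ends have the same image under $v$. In each square, draw the two segments parallel to this diagonal which join midpoints of sides. These form disjoint curves, each of which separates the strip. Their dual graph is therefore a tree $\Gamma_1$, and $v$ factors through it. (If $m=0$, let $\Gamma_1$ be the line $\bZ$.) An edge between periodic vertices is a curve stable under a translation, so it joins the two ends of the strip. Among three such curves, one separates the other two. Hence the periodic vertices form a finite subtree of valency at most two, and $\Gamma_1$ is a folding.

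We are done unless $\Gamma_1$ has an axis. In that case the image of the axis is a $\gamma$-stable subtree of $\cT$, so it contains a fixed vertex or a reversed edge $C$. The vertices of the axis not mapping to $C$ form finite intervals, which $\gamma$ permutes freely. The image of each interval is a finite tree, joined to $C$ by one edge. Attach to $C$ a separate copy of this tree for each interval. The axis maps onto the resulting tree, compatibly with the maps to $\cT$. Finally, attach a separate copy of each branch of $\Gamma_1$ off the axis, at the image of its root. This is a folding with periodic part $C$ through which $v$ factors.
\end{proof}

\section{Dieudonn\'e crystals and trees}
Let $S$ be a smooth connected scheme of finite type over a perfect field $\Bbbk\supset\bF$. A \emph{frame} consists of a nonempty affine open $\Spec Q_0\subset S$, a $p$-adically complete flat lift $Q$ over $W(\Bbbk)$, and a Frobenius lift $\sigma$. On a frame, a crystal is a $Q$-module with an integrable, topologically quasi-nilpotent connection. We use the following theorem, which holds for every $p$.

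\begin{thm}[de Jong {\cite[Main Theorem 1]{dJ}}]\label{dejong}
The contravariant Dieudonn\'e functor is an anti-equivalence from $p$-divisible groups over $S$ to finite locally free crystals $M$ with maps $\Phi:\sigma^*M\to M$ and $M\to\sigma^*M$ whose two composites are $p$.
\end{thm}

Write $M_S=M/pM$ for the value on $S$. By \cite[\S4.3]{BBM}, the Hodge bundle $\omega\subset M_S$ satisfies
\begin{equation}\label{hodge}
\sigma^*\omega=\ker(\Phi\bmod p).
\end{equation}
This determines $\omega$, since Frobenius is faithfully flat on $S$.

\subsection{Lattices}
Fix $x\in\widetilde X_\cD(S)$ and $\fp$. On a frame, put $Q_a=\cO_{E,\fp}\otimes_{W(\cO_E/\fp),\tau_a}Q$. This is a regular ring with $Q_a/\varpi=Q_0$. Let $M_{j,a}$ be the $\tau_a$-part of the crystal of $A_j[\fp^\infty]$. It is projective over $Q$, hence over $Q_a$, where it has rank two. The isogenies identify all the $M_{j,a}[1/p]$ with one module $D_a$.

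A \emph{lattice} is a finite projective $Q_a$-submodule $L\subset D_a$ with $L[1/p]=D_a$. We write $[L:L']=b$ if $\det L'=\varpi^b\det L$. The \emph{class} of $L$ is the set of all $\varpi^bL$. Two classes are \emph{adjacent} if they have representatives $L'\subset L$ with $L/L'$ an invertible $Q_0$-module. Representatives of adjacent classes have odd index, and are nested if the index is $\pm1$.

The polarization pairs $D_a$ with $D_{a+f}$. A lattice $L\subset D_a$ thus gives lattices $L^\vee\subset D_{a+f}$ and $\varphi(L)=\Phi(\sigma^*L)\subset D_{a+1}$, with
\begin{equation}\label{dual}
\varphi(L^\vee)=p\,\varphi(L)^\vee.
\end{equation}
Duality changes the sign of indices, and $\varphi$ preserves them. Both operations are injective on classes, and both preserve and reflect adjacency. For $\varphi$ this is because $\sigma$ is faithfully flat.

By a \emph{horizontal lattice} we mean a subcrystal of $D_a$ on $S$ whose value on each frame is a lattice. For $i=ae+k$, consider a horizontal lattice $M\subset D_a$ and a coherent subsheaf of $M_S/\varpi^kM_S$ whose inverse image $L$ is a lattice on each frame. Thus
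\[\varpi^kM\subset L\subset M.\]
Let $\cT_x^i$ be the set of classes of all such $L$.

\begin{lem}\label{key}
\begin{enumerate}
\item Elements of $\cT_x^i$ pull back along morphisms of smooth schemes over perfect fields, independently of the choice of frames and lifts.
\item There are injections $\cT_x^{i-1}\to\cT_x^i$, given by inclusion if $k>1$ and by $\varphi$ if $k=1$. In the second case the image consists of classes of horizontal lattices.
\item Each $w\in\cT_x^{i-1}$ determines a rank two bundle $\cH_i(w)$ on $S$, compatibly with pullback. Each line subbundle of $\cH_i(w)$ determines a neighbor of $w$ in $\cT_x^i$.
\item Duality gives bijections $\gamma:\cT_x^i\to\cT_x^{i+d}$ compatible with these injections.
\end{enumerate}
\end{lem}

\begin{proof}
Since $k\le e$, we have $pM\subset L\subset M$. For two lifts of a morphism, the crystal structure gives an isomorphism between the two pullbacks of $D_a$. It preserves the pullbacks of $M$ and is the identity on them modulo $p$. So it identifies the two pullbacks of $L$. This proves (1).

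For (2), use that $d\sigma$ is divisible by $p$. This gives
\[
\nabla(\sigma^*L)\subset(\sigma^*L+p\,\sigma^*M)\otimes\widehat\Omega^1_Q=\sigma^*L\otimes\widehat\Omega^1_Q .
\]
As $\Phi$ is horizontal, $\varphi(L)$ is stable under the connection. The connection on it is topologically quasi-nilpotent, because this condition is invariant under isogeny. By (1), applied to Frobenius, these modules glue to a horizontal lattice.

By (2), any $w\in\cT_x^{i-1}$ has a representative $L\subset D_a$ with $\varpi^{k-1}M\subset L\subset M$ for a horizontal $M$. Then $pM\subset\varpi L$. So $\cH_i(w)=L/\varpi L$ is a subquotient of $M_S$, and the isomorphisms in (1) induce the identity on it. It is therefore a well-defined bundle on $S$. The inverse image $L'\subset L$ of a line subbundle is a lattice with $\varpi^kM\subset L'\subset M$. This proves (3).

Finally, $\varpi^kM\subset L\subset M$ implies $M^\vee\subset L^\vee\subset\varpi^{-k}M^\vee$. With \eqref{dual}, this proves (4).
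\end{proof}

Put $\cT_x=\bigcup_i\cT_x^i$, a graph with automorphism $\gamma$. A configuration $v$ in $\cT_x$ is \emph{admissible} if $v(i,j)\in\cT_x^i$ for all $i,j$. If $S=\Spec\Bbbk$, every lattice is horizontal. Then each $\cT_x^i$ is the whole Bruhat--Tits tree, every configuration is admissible, and (3) parametrizes all neighbors of $w$ bijectively.

\subsection{The configuration of a point}\label{point}
For $0\le a<f$ and $0\le k\le e$, let $L^a_{k,j}\subset M_{j,a}$ be the inverse image of $\omega_{j,a}(k)$. By induction on $k$ it is a lattice, and $pM_{j,a}\subset L^a_{k,j}\subset\varpi^{-k}pM_{j,a}$. By Definition \ref{moduli} and \eqref{hodge},
\begin{equation}\label{rules}
\begin{gathered}
L^a_{0,j}=pM_{j,a},\qquad \varphi(L^a_{e,j})=pM_{j,a+1},\\
[L^a_{k,j}:L^a_{k-1,j}]=s_{ae+k},\qquad [L^a_{k,j-1}:L^a_{k,j}]=1.
\end{gathered}
\end{equation}
Only the last equality needs comment. The rank of $\omega_{A_j,\tau_a}$ is independent of $j$ for $0\le a<f$, and so for all $a$ by duality. Hence $[M_{j-1,a}:M_{j,a}]$ is independent of $a\in\bZ/2f$. These indices sum to $2f$, so each is one. The third equality carries this to all $k$. The quotient $L^a_{k,j-1}/L^a_{k,j}$ is killed by $\varpi$ and has one-dimensional fibers, so it is invertible on the reduced scheme $S$.

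For $1\le i\le d$, let $v_x(i,j)$ be the class of $L^a_{k,j}$. Extend this by $v_x(i+d,j^*)=\gamma v_x(i,j)$. Since $M_{j^*,f}=\varpi^{c_j}M_{j,0}^\vee$, the vertex $v_x(0,j)$ is the class of $M_{j,0}$. It follows from \eqref{rules} that $v_x$ is an admissible configuration of type $\cD$.

\subsection{The point of a configuration}
Let $\cD_1,\cD_2$ be data whose algebras agree at the finite places away from $p$. Fix an isomorphism of algebras $B_1\otimes\bA_f^p\simeq B_2\otimes\bA_f^p$ which is the identity on $E$; take the identity if $B_1=B_2$. It identifies the spaces $V\otimes\bA_f^p$, and we use it to match levels.

A \emph{quasi-isogeny} from $x_1\in\widetilde X_{\cD_1}(S)$ to $x_2\in\widetilde X_{\cD_2}(S)$ is an $E$-linear quasi-isogeny $\rho$ of the abelian schemes $A$ which preserves level structures and satisfies $\rho^*\lambda_2=\lambda_1\prod_\fp\varpi_\fp^{b_\fp}$ for some integers $b_\fp$. It identifies $\cT^i_{x_1}$ with $\cT^i_{x_2}$. Its \emph{height} at $\fp$ is $[M_{0,0}(x_1):M_{0,0}(x_2)]$.

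\begin{prop}\label{dict}
Let $x_1\in\widetilde X_{\cD_1}(S)$. For each $\fp$, let $v$ be an admissible configuration of type $\cD_2$ in $\cT_{x_1}$. Let $h_\fp=[M_{0,0}(x_1):M]$ for some representative $M\subset D_0$ of $v(0,0)$. Then there are a point $x_2\in\widetilde X_{\cD_2}(S)$ and a quasi-isogeny $x_1\to x_2$ of heights $h_\fp$ under which $v_{x_2}=v$ at every $\fp$. This pair is unique, and its formation commutes with pullback.
\end{prop}

\begin{proof}
Take $s_i$, $j^*$ and $c_j$ from $\cD_2$. For all $a\in\bZ$ and $0\le k\le e$, admissibility gives representatives of $v(ae+k,j)$ in $D_a$. There is a unique choice $L^a_{k,j}$ of these, with $M_{j,a}=p^{-1}L^a_{0,j}$, satisfying \eqref{rules} and $M_{0,0}=M$. Indeed, the prescribed indices have the right parities, and they add up consistently around each square of the strip. We then have
\[
L^a_{k-1,j}\subset L^a_{k,j}\subset\varpi^{-1}L^a_{k-1,j},\qquad
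\varpi L^a_{k,j-1}\subset L^a_{k,j}\subset L^a_{k,j-1},
\]
with locally free quotients. As $v(ae,j)\in\cT_{x_1}^{ae}$, Lemma \ref{key}(2) shows that $M_{j,a}$ is horizontal.

By periodicity of $v$, we have $L^{a+f}_{k,j^*}=\varpi^b(L^a_{k,j})^\vee$ for an integer $b=b(a,k,j)$. Since $s_i+s_{i+d}=2$, increasing $k$ by one lowers $b$ by one. By \eqref{dual}, passing from $(a,e)$ to $(a+1,0)$ raises $b$ by $e$. So $b(a,0,j)$ does not depend on $a$. Increasing $j$ by one raises $b$ by one if $\varepsilon=+$, and leaves it unchanged if $\varepsilon=-$. Hence there is an integer $b_\fp$ with
\begin{equation}\label{pol}
M_{j^*,a+f}=\varpi^{b_\fp+c_j}M_{j,a}^\vee\qquad\text{for all }a,j.
\end{equation}
Since $c_{j^*}=c_j$, applying this twice gives $M_{j,a+2f}=M_{j,a}$.

From $pM_{j,a}\subset L^a_{e,j}\subset M_{j,a}$ and \eqref{rules} we get
\[pM_{j,a+1}\subset\varphi(M_{j,a})\subset M_{j,a+1}.\]
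So $\bigoplus_{a\bmod 2f}M_{j,a}$ is a Dieudonn\'e crystal with an action of $\cO_{E,\fp}$. Theorem \ref{dejong} turns these crystals into a chain of $p$-divisible groups, quasi-isogenous to $A[\fp^\infty]$. Clearing denominators and dividing $A$ by the kernels gives the abelian schemes and isogenies of $x_2$. We transport the level structure and the quasi-polarization $\lambda_1\prod\varpi_\fp^{b_\fp}$. Then \eqref{pol} is the duality condition in Definition \ref{moduli}(3). By \eqref{hodge}, the Hodge bundle is $L^a_{e,j}/pM_{j,a}$, and the $L^a_{k,j}/pM_{j,a}$ filter it as required.

Conversely, in any solution \eqref{rules} forces the $L^a_{k,j}$ for $0\le a<f$, and also the $M_{j,f}$. Duality then forces $b_\fp$ and the remaining $M_{j,a}$. This gives uniqueness, and with Lemma \ref{key}(1) it gives compatibility with pullback.
\end{proof}

\subsection{Tangent vectors}
Let $\Bbbk$ be algebraically closed and let $\xi:\Spec\Bbbk[\epsilon]\to S$ be a tangent vector. Lift it on a frame to $Q\to W(\Bbbk)[\epsilon]$. The connection identifies the pullback of $D_a$ with the constant deformation of its fiber at $\epsilon=0$. We say that $w\in\cT_x^i$ is \emph{constant at $i$} if a representative $L\subset D_a$ pulls back to the constant deformation of its own fiber.

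Horizontal lattices have this property. So if $pM\subset L\subset M$ with $M$ horizontal, the condition says that the image of $L$ in $\xi^*M_S$ is constant. In particular it does not depend on the lift of $\xi$, and it is compatible with pullback.

\begin{lem}\label{tangent}
If $w$ is constant at $i$, it is constant at every $i'\geq i$. The image of $\xi$ in $\widetilde X_\cD$ is zero if and only if $v_x(i,j)$ is constant at $i$ for all $\fp,i,j$.
\end{lem}

\begin{proof}
If $i$ and $i'$ have the same $a$, the two conditions coincide. Otherwise $w$ is horizontal at $i'$, by Lemma \ref{key}(2). By Grothendieck--Messing theory, the deformation $x\circ\xi$ is trivial exactly when all the $\omega_{j,a}(k)$ are constant. This is the stated condition for $1\le i\le d$, and the condition is invariant under duality.
\end{proof}

\section{Geometric Jacquet--Langlands relations mod $p$}
Fix $\cD$ and a family of foldings $\Gamma$. Let $\cD'$, $\pi'$ and $N$ be as in \S\ref{spine}.

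\subsection{The unitary case}
Let $\overline X_\Gamma\subset\overline X_\cD$ be the set of points over which $v_x$ factors through $\pi$ at every $\fp$.

\begin{thm}\label{unitary}
There are an $N$-fold iterated $\bP^1$-bundle $\mathrm{pr}:Z\to\overline X_{\cD'}$ and a closed immersion $\Xi:Z\to\overline X_\cD$ with image $\overline X_\Gamma$. Both are defined over $\bF$ and are equivariant for $H(\bA_f^p)$.
\end{thm}

\begin{proof}
\emph{Step 1: the bundle.} Starting from the spines, add the remaining $N$ orbits of vertices one at a time, in order of distance from the spines. Let $\Gamma^q$ be the family of trees reached after $q$ steps. We construct smooth schemes $\widetilde Z_q$ over $\widetilde Z_0=\widetilde X_{\cD',\bF}$. Writing $x'$ for the tautological point, we also construct over each connected component of $\widetilde Z_q$ maps of graphs $u:\Gamma^q_\fp\to\cT_{x'}$ with
\begin{equation}\label{time}
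u\circ\pi'=v_{x'},\qquad u(w)\in\cT^i_{x'}\ \text{ for all }i\geq t(w).
\end{equation}
For $q=0$ the first condition defines $u$. The second holds because $v_{x'}$ is admissible and $\pi,\pi'$ define the same $t$ on the spine.

Suppose that step $q$ adds the orbit of $w$. By Lemma \ref{parent}, $w^-$ lies in $\Gamma^{q-1}$ and $u(w^-)\in\cT_{x'}^{t(w)-1}$. Define
\[\widetilde Z_q=\bP_{\widetilde Z_{q-1}}\bigl(\cH_{t(w)}(u(w^-))\bigr).\]
By Lemma \ref{key}(3), the tautological line gives a neighbor $u(w)\in\cT_{x'}^{t(w)}$ of $u(w^-)$. The orbit of $w$ is free, and the new edges are the translates of $\{w^-,w\}$. So $u$ extends uniquely to $\Gamma^q$, and \eqref{time} persists by Lemma \ref{key}(4). Put $\widetilde Z=\widetilde Z_N$. Its geometric points are the pairs $(x',u)$, where $u$ is a family of maps $\Gamma_\fp\to\cT_{x'}$ with $u\circ\pi'=v_{x'}$.

\emph{Step 2: the morphism.} Since $t(\pi(i,j))\le i$, the configuration $u\circ\pi$ is admissible. Let $h_\fp$ be the distance between $\pi(0,0)$ and $\pi'(0,0)$. Then $u(\pi(0,0))$ has a representative of index $h_\fp$ in $M_{0,0}(x')$, because the parities agree. Proposition \ref{dict} now gives $\widetilde\Xi:\widetilde Z\to\widetilde X_{\cD,\bF}$.

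The construction commutes with Hecke operators and with scaling the polarization by $\cO_{F,(p),+}^\times$. The square of $\alpha\in\cO_F^\times\cap U^p$ acts on each rank two bundle through $\alpha^{\pm1}$ modulo $\fp$, which is $1$. So everything descends to the quotients by $\Delta$, and we obtain $Z$ and $\Xi$. The map $\widetilde\Xi$ is the base change of $\Xi$ by an \'etale cover. It is therefore of finite type, and it suffices to prove that it is a closed immersion with the stated image.

\emph{Step 3: points.} Let $x$ be a geometric point with $v_x=u\circ\pi$ at every $\fp$. Apply Proposition \ref{dict} to $x$, the configurations $u\circ\pi'$ and the heights $-h_\fp$. This gives a point $x'$, and hence a point $(x',u)$ of $\widetilde Z$. By the uniqueness in that proposition, this construction is inverse to $\widetilde\Xi$. So $\widetilde\Xi$ is injective on geometric points and has the stated image.

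\emph{Step 4: properness.} Take a point of $\widetilde Z$ over the fraction field of a discrete valuation ring, and suppose that its image extends to the ring. The abelian variety of $x'$ is then isogenous to one with good reduction. So $x'$ extends, by Lemma \ref{proper}. As $\widetilde Z\to\widetilde Z_0$ is proper, the given point extends too.

\emph{Step 5: tangent vectors.} Let $\xi$ be a tangent vector at an $\overline\bF$-point of $\widetilde Z$, killed by $\widetilde\Xi$. By Lemma \ref{tangent}, every $u(\pi(i,j))$ is constant at $i$. By the first part of that lemma, every $u(w)$ is then constant at all $i\geq t(w)$. In particular $v_{x'}(i,j)=u(\pi'(i,j))$ is constant at $i$. So $\xi$ maps to zero in $\widetilde Z_0$.

Suppose that $\xi$ maps to zero in $\widetilde Z_{q-1}$. Its image in $\widetilde Z_q$ is then tangent to a fiber $\bP^1$. On this fiber, $x'$ and $u(w^-)$ are pulled back from a point, so $u(w^-)$ is represented by a horizontal lattice $M$. The vertex $u(w)$ is represented by the inverse image of the tautological line in $M/\varpi M$. As $u(w)$ is constant at $t(w)$, this line is constant along $\xi$. So $\xi$ maps to zero in $\widetilde Z_q$. By induction, $\xi=0$.

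Thus $\widetilde\Xi$ is proper, radicial and unramified, hence a closed immersion.
\end{proof}

\begin{rem}\label{split}
We take $\fp$ inert in $E$ so that the invariant of $B$ at $\fp$ can change. If the signs of $\cD$ and $\cD'$ at $\fp$ are both $+$, as they are under (a) and (b), the proof also works with $\fp$ split, which is the choice made in \cite{Mic}. One then has $\tau_{a+f}=\tau_a$, and $\gamma$ comes from $D_{a+f}=D_a$. The number $n_\fp-n'_\fp$ is even, so the two signatures can be chosen with the same sum $s_1+\dots+s_d$. This gives $M_{j,a+f}=M_{j,a}$ in Proposition \ref{dict}, and the lattices at the conjugate prime are defined by duality. We do not use this variant.
\end{rem}

\subsection{The quaternionic case}
The smooth scheme $X_{\cD'}$ is a disjoint union of Hecke-stable pieces, defined over $\cO$ and indexed by the orbits on its set of chains $\cW'$. This divides $Z$ into pieces. The first half of the next proof is the argument of \cite[\S5.3]{DKS}.

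\begin{lem}\label{components}
For each piece of $Z$ there is $z\in(\bA^p_{E,f})^\times$, independent of the level, such that $\kappa\circ\Xi=\kappa(z)\cdot(\kappa\circ\mathrm{pr})$ on that piece.
\end{lem}

\begin{proof}
The ratio $\chi=(\kappa\circ\Xi)/(\kappa\circ\mathrm{pr})$ is locally constant. It is therefore a function on the geometric components of $\overline X_{\cD'}$. It is compatible with change of level and invariant under $H(\bA_f^p)$.

Suppose that $\Sigma'\neq\emptyset$. Since $\fp\in\Sigma'$ implies $\Theta_\fp\subset\Sigma'$, Lemma \ref{proper} shows that $X_{\cD'}$ is proper. As it is also smooth, its special and generic fibers have the same geometric components. In \eqref{unif} for $\cD'$, fix a point $h$ of the symmetric space and a chain $\Lambda$ in the given orbit. By weak approximation at $p$ and $\infty$, each component of the piece contains a point $[h,\Lambda,g]$. This is a Hecke translate of $[h,\Lambda,1]$ from a smaller level. So $\chi$ is constant on the piece. Its values at all levels define an element of $\varprojlim\cC=E^1\backslash(\bA_{E,f}^p)^1$, which is of the form $\kappa(z)$ by Hilbert's Theorem 90.

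Suppose now that $\Sigma'=\emptyset$. Then $\ell=d$ at every $\fp$, and $\Sigma=\emptyset$ by the parity relation of \S\ref{spine}. The parahoric datum used in \S\ref{quat} to define $\kappa$ on $X_\cD$ may thus be taken to be $\cD'$. Each row of $\pi$ goes from a vertex to its image under $\gamma^2$ in $2d=2\ell$ steps. So it follows the axis without turning back, and is a shift of $\pi'$. Hence the image $x''\in X_{\cD'}$ of $\Xi(x',u)$ is quasi-isogenous to $x'$, and $v_{x''}(i,0)=v_{x'}(i-q_\fp,0)$ for some $q_\fp\geq0$.

For any geometric point $y$ of $\overline X_{\cD'}$ and any one $\fp$, the configuration $(i,j)\mapsto v_y(i-j,0)$ has width one and sign $+$. By Proposition \ref{dict} it gives a point of an Iwahori model. The two members of this chain are $y$ and a point whose configuration is shifted by one at $\fp$. They have the same $\kappa$, because this holds on the generic fiber of the flat Iwahori model. Repeating this, we reach a point with the configuration of $x''$ and the same $\kappa$ as $x'$. By uniqueness in Proposition \ref{dict}, it differs from $x''$ by powers of the $S_\fp$, each of which changes one height by two. These preserve $\kappa$, so $\chi=1$.
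\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
On each piece of $Z$, precompose $\Xi$ with the central Hecke operator $z^{-1}$. We obtain a Hecke equivariant isomorphism $Z\to\overline X_\Gamma$ over $\bF$ which commutes with $\kappa$. It restricts to an isomorphism
\[\mathrm{pr}^{-1}(\overline X^1_{\cD'})\xrightarrow{\ \sim\ }\overline X_\Gamma\cap\overline X^1_\cD.\]
The operators $S_\fp$ act on both sides, and on the rank two bundles, as Hecke operators away from $p$. Twisting as in \eqref{twist} therefore turns the left side into an iterated $\bP^1$-bundle over $\overline Y_{\cD'}$, and the right side into $\overline Y_\Gamma$. Let $\Psi$ be the inverse isomorphism over $\overline\bF$. It commutes with $\Fr_X$ and with the $S_\fp$. Subtracting the exponents in \eqref{twist} for $\cD$ and $\cD'$ gives \eqref{frob}.
\end{proof}

\subsection{Parahoric level}\label{par}
\begin{proof}[Proof of Theorem \ref{A}]
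We find a folding at each $\fp$ which defines $\overline Y_{I,J}$, and compute its spine.

Suppose that $m=1$. Let $1\le i\le d$ with $\beta_i\notin\Sigma$. At a geometric point, $\omega_{j,\beta_i}=L^a_{k,j}/L^a_{k-1,j}$. The map $\phi^*$ is induced by inclusion and $\psi^*$ by $\varpi$. Hence, on these lines,
\[
\phi^*=0\iff v_x(i,1)=v_x(i-1,0),\qquad \psi^*=0\iff v_x(i,0)=v_x(i-1,1).
\]
Let $\Gamma$ be the quotient of the strip by the first relation for $\beta_i\in I$, the second for $\beta_i\in J$, the relations $(i,j)\sim(i-1,j)$ for $\beta_i\in\Sigma$, and all their $\gamma$-translates.

Each column maps to an edge. If $\beta_i\notin P$, columns $i-1$ and $i$ give the same edge, and the rows are exchanged exactly when $\beta_i\in I\cap J$. If $\beta_i\in P$, column $i$ consists of a vertex $y_i$ of column $i-1$ and a new vertex $z_i$, with $t(z_i)=i$. So $\Gamma$ is a tree. If $P$ does not meet $\Theta_\fp$, it is a single edge. Then $\cD'$ has width one and $n'_\fp=0$, and the parity relation of \S\ref{spine} gives the stated $B'_\fp$.

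Otherwise let $i<i'$ be consecutive indices with $\beta_i,\beta_{i'}\in P$ and $1\le i\le d$. Then $y_{i'}$ is $y_i$ or $z_i$. If $\beta_i\in I$, the vertex $y_i$ lies in row $0$ of column $i-1$ and in row $1$ of column $i$. If $\beta_i\in J$, the rows are the other way around. The same rule holds for $i'$, except that it is reversed if $i'>d$ and $\fp\in\Sigma$. Counting the exchanges of rows between $i$ and $i'$ gives
\[y_{i'}=y_i\iff\beta_i\in R.\]
If $P\cap\Theta_\fp\subset R$, then $\Gamma$ is a star and its spine is the center. If not, the $z_i$ with $\beta_i\in P\setminus R$ form an axis. In both cases $\cD'$ has width zero, and $\Theta_\fp\setminus\Sigma'=(P\setminus R)\cap\Theta_\fp$. The vertices off the spine are the leaves $z_i$ with $\beta_i\in R$, and $z_i^-=y_i=\pi'(i-1,0)$.

Suppose that $m=0$. If $n_\fp=0$, take $\Gamma$ to be a point. Otherwise let $v^\flat(i)$ be the vertex from which the walk $v_x(\cdot,0)$ made its last move up to index $i$. For $\beta_i\notin\Sigma$, the neighbors $v_x(i,0)$ and $v^\flat(i-1)$ of $v_x(i-1,0)$ give two lines in $\cH_i(v_x(i-1,0))$. They are the Hodge line and the kernel of the iterated essential Verschiebung of \cite[\S3.2]{Mic}. So the partial Hasse invariant vanishes exactly when $v_x(i,0)=v^\flat(i-1)$. Adjoin $v^\flat$ as row $1$. The first relation above then holds for all $\beta_i\notin\Sigma$, and the second expresses the vanishing of the Hasse invariant. Each vertex of the new row occurs earlier in row $0$. So we obtain the same tree and the same function $t$ as in width one with $I\supset\Theta_\fp\setminus\Sigma$.

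Now apply Theorem \ref{B}. Every vertex off a spine is adjacent to it. So each bundle in Step 1 of Theorem \ref{unitary} is pulled back from the base, where for $\beta_i\in R$ it is
\[\cH_{\beta_i}=\cH_i(v_{x'}(i-1,0))\simeq\varpi^{-1}\omega_{0,a}(k-1)/\omega_{0,a}(k-1).\]
The iterated bundle is therefore the stated fiber product.
\end{proof}

\subsection{Irreducible components and Newton strata}
\begin{proof}[Proof of Corollary \ref{C}]
At a geometric point $x$, the automorphism $\gamma^{-2}$ of $\cT_x$ is induced by $\Phi^{2f}$. If $\ell_\fp(x)$ is the translation length of $\gamma$, the Dieudonn\'e--Manin classification shows that $A[\fp^\infty]$ has slopes $\frac12\pm\ell_\fp(x)/2d$. The closed Newton strata, including the whole special fiber, are thus defined by upper bounds on the $\ell_\fp(x)$.

Let $C$ be an irreducible component of such a stratum over $\overline\bF$, and let $x$ be its geometric generic point. By Lemma \ref{cover}, $x$ lies in some $\overline Y_\Gamma$ with translation lengths $\ell_\fp(x)$. A map of trees does not increase translation length, so $\overline Y_\Gamma$ lies in the Newton stratum. It is closed, so it contains $C$. Hence $C$ is an irreducible component of the smooth scheme $\overline Y_\Gamma\otimes\overline\bF$.
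\end{proof}

\begin{rem}\label{nonflat}
Let $F$ be quadratic with one prime above $p$, let $B=M_2(F)$, and take width two and sign $+$. Identifying all $(i,j)$ with $i+j$ odd gives a star with three orbits of leaves. By Theorem \ref{B}, the special fiber contains copies of $(\bP^1)^3$, while the generic fiber is a surface. So this model is not flat, and the restriction on widths in Proposition \ref{local} cannot be dropped.
\end{rem}

\begin{thebibliography}{BBM}

\bibitem[BBM]{BBM} P. Berthelot, L. Breen and W. Messing, \emph{Th\'eorie de Dieudonn\'e cristalline II}, Lecture Notes in Math. 930, Springer, 1982.

\bibitem[dJ]{dJ} A. J. de Jong, \emph{Crystalline Dieudonn\'e module theory via formal and rigid geometry}, Publ. Math. IH\'ES 82 (1995), 5--96.

\bibitem[DR]{DR} P. Deligne and M. Rapoport, \emph{Les sch\'emas de modules de courbes elliptiques}, in Lecture Notes in Math. 349, Springer, 1973.

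\bibitem[DKS]{DKS} F. Diamond, P. Kassaei and S. Sasaki, \emph{A mod $p$ Jacquet--Langlands relation and Serre filtration via the geometry of Hilbert modular varieties: splicing and dicing}, Ast\'erisque 439 (2023); arXiv:2001.00530.

\bibitem[Dri]{Dri} V. G. Drinfeld, \emph{Coverings of $p$-adic symmetric domains}, Funct. Anal. Appl. 10 (1976), 107--115.

\bibitem[Hel]{Hel} D. Helm, \emph{A geometric Jacquet--Langlands correspondence for $U(2)$ Shimura varieties}, Israel J. Math. 187 (2012); arXiv:math/0409458.

\bibitem[Kot]{Kot} R. Kottwitz, \emph{Points on some Shimura varieties over finite fields}, J. Amer. Math. Soc. 5 (1992), 373--444.

\bibitem[KR1]{KR1} S. Kudla and M. Rapoport, \emph{Arithmetic Hirzebruch--Zagier cycles}, J. Reine Angew. Math. 515 (1999); arXiv:math/9904083.

\bibitem[KR2]{KR2} S. Kudla and M. Rapoport, \emph{An alternative description of the Drinfeld $p$-adic half-plane}, Ann. Inst. Fourier 64 (2014).

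\bibitem[LT]{LT} Y. Liu and Y. Tian, \emph{Supersingular locus of Hilbert modular varieties, arithmetic level raising, and Selmer groups}, Algebra Number Theory 14 (2020); arXiv:1710.11492.

\bibitem[Mes]{Mes} W. Messing, \emph{The crystals associated to Barsotti--Tate groups}, Lecture Notes in Math. 264, Springer, 1972.

\bibitem[Mic]{Mic} G. Micolet, \emph{A mod $p$ geometric Jacquet--Langlands relation for quaternionic Shimura varieties at ramified primes}, arXiv:2505.12488.

\bibitem[Mil]{Mil} J. S. Milne, \emph{Introduction to Shimura varieties}, in Clay Math. Proc. 4, Amer. Math. Soc., 2005.

\bibitem[PR]{PR} G. Pappas and M. Rapoport, \emph{Local models in the ramified case II. Splitting models}, Duke Math. J. 127 (2005); arXiv:math/0205021.

\bibitem[RX]{RX} D. Reduzzi and L. Xiao, \emph{Partial Hasse invariants on splitting models of Hilbert modular varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. 50 (2017).

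\bibitem[Ser]{Ser} J.-P. Serre, \emph{Two letters on quaternions and modular forms (mod $p$)}, Israel J. Math. 95 (1996).

\bibitem[TX1]{TX1} Y. Tian and L. Xiao, \emph{On Goren--Oort stratification for quaternionic Shimura varieties}, Compos. Math. 152 (2016); arXiv:1308.0790.

\bibitem[TX2]{TX2} Y. Tian and L. Xiao, \emph{Tate cycles on some quaternionic Shimura varieties mod $p$}, Duke Math. J. 168 (2019); arXiv:1410.2321.

\bibitem[vdH]{vdH} T. van den Hove, \emph{Cycles on splitting models of Shimura varieties}, arXiv:2603.08870.

\bibitem[vHS]{vHS} P. van Hoften and J. Sempliner, \emph{A geometric Jacquet--Langlands correspondence for Shimura varieties}, arXiv:2609.08549.

\bibitem[XZ]{XZ} L. Xiao and X. Zhu, \emph{Cycles on Shimura varieties via geometric Satake}, arXiv:1707.05700.

\bibitem[Zin]{Zin} T. Zink, \emph{\"Uber die schlechte Reduktion einiger Shimuramannigfaltigkeiten}, Compos. Math. 45 (1982), 15--107.

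\end{thebibliography}
\end{document}
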